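\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\wR}{\widetilde{R}}

\begin{document}

\title{Comparison of Swendsen-Wang Dynamics\\ at Dual Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Swendsen-Wang dynamics for the $q$-state Potts model
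on a planar graph with $m$ edges has, up to a factor $2q(1+\log m)^2$,
the same spectral gap as the Swendsen-Wang dynamics on the dual graph
at the dual temperature. This confirms a conjecture of Ullrich.
The result is a special case of a comparison with the loop-cluster
algorithm that holds on every graph and at every temperature.
It implies a relaxation time of order at most $\log^2N$ for the
two-dimensional Potts model on $N$ vertices at all temperatures below
the critical one. The main tool is a Poincar\'e inequality for
Bernoulli percolation in which each pair of adjacent clusters is
counted only once.
\end{abstract}

\section{Introduction}

This paper is about the effect of duality on the spectral gap of the
Swendsen-Wang dynamics \cite{SW} for the $q$-state Potts model.
The dynamics mixes in polynomial time on every graph if $q=2$, see Guo
and Jerrum \cite{GuJ}. For larger $q$ it can be exponentially slow at
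a first-order transition, see Gore and Jerrum \cite{GJ} and Borgs,
Chayes and Tetali \cite{BCT}. Sharp bounds are mostly known at high
temperatures, where the spins have decay of correlations, see e.g.\
Blanca et al.\ \cite{BCPSV}. Low temperatures, at which the algorithm
is most useful, are harder to analyze.

Ullrich \cite{U1} bounded the Swendsen-Wang gap from below by the
heat-bath gap on graphs of bounded degree, and he raised two
questions. The first was whether the bound can be improved by a factor
equal to the number of vertices. This was recently shown by Blanca,
Gheissari, Park and Zhang \cite{BGPZ}. The second was the conjecture
that the gap is almost the same at high and at low temperatures, which
on planar graphs are exchanged by duality. The random-cluster measure
is invariant under duality, but the dynamics is not: it colors the
primal clusters, whereas its dual version colors the dual clusters.
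Ullrich later compared both versions with the single-bond dynamics
\cite{U2,U3}. For a graph with $m$ edges and fixed parameters this
shows that the two gaps differ by a factor of order at most $m\log m$.
We know of no better general bound in the literature. Such a factor
preserves polynomial mixing, but it cannot distinguish a relaxation
time of order $1$ from one of order $m$.

Here we prove the conjecture, with a squared logarithm as the only
loss. Let $G$ be a connected planar graph with $m$ edges, let $G_D$ be
its dual and let $\beta^*$ be the dual inverse temperature. Then the
Swendsen-Wang dynamics satisfies
\[
\frac1{2q(1+\log m)^2}
\;\le\;\frac{\lambda(P^{G}_{\beta,q})}{\lambda(P^{G_D}_{\beta^*,q})}
\;\le\;2q(1+\log m)^2,
\]
where $\lambda(\cdot)$ is the spectral gap, see
Corollary~\ref{coro:planar}. There is no condition on the degrees or
on the temperature. In particular, critical points are included.

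Planarity is only needed to interpret the statement. On any graph the
role of the dual dynamics is played by the \emph{loop-cluster
algorithm} of Zhang, Michel, El\c{c}i and Deng \cite{ZMED}, which uses
flows instead of colors. Their simulations indicate that it lies in the
same dynamic universality class as the Swendsen-Wang algorithm.
Theorem~\ref{theorem:main} proves this for the relaxation time on all
graphs: the Dirichlet forms of the two chains agree up to the above
factor.

As an application we get a relaxation time $\mathcal{O}(\log^2N)$ on
the square lattice for all $q\ge2$ and all $\beta>\beta_c(q)$, see
Corollary~\ref{coro:2d}. We also show that the modified Swendsen-Wang
dynamics of \cite{U1} gains at most the same factor over the original
one. Finally, on every graph we determine the Swendsen-Wang gap, up to
such a factor, by a Dirichlet form that involves only mergers of two
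clusters. These two results are in Section~\ref{sec:related}.

The proof combines two known ideas. One is the martingale estimate for
fluctuations of a percolation cluster due to Aizenman, Kesten and
Newman \cite{AKN}, averaged over the root as in Hutchcroft's two-ghost
inequality \cite{H}. The other is the decomposition of a variance along
a process that reveals edges in continuous time, as in the localization
schemes of \cite{CE,CJMYZ}. Together they yield a Poincar\'e inequality
for percolation (Lemma~\ref{lemma:poincare}), which appears to be new.

We do not know whether the logarithms can be removed. We also point
out that our comparison concerns Dirichlet forms and eigenvalues, and
not mixing times from the worst initial state.

\section{Preliminaries}

We first describe the models and the two algorithms, and then relate
the algorithms by planar duality.

\subsection{The models}

Let $q\ge2$ be an integer and let $G=(V,E)$ be a finite graph with $N$
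vertices and $m\ge1$ edges. Loops and multiple edges are allowed. We
fix an orientation and write $e^-$ and $e^+$ for the endpoints of $e$.
Each edge has a parameter $p_e=1-e^{-\beta_e}\in(0,1)$. If all
$\beta_e$ are equal, their value $\beta$ is the inverse temperature.
All logarithms are natural.

The \emph{Potts model} is the measure on colorings $\sigma\in\Z_q^V$
given by
\[
\pi(\sigma)\;\propto\;
\exp\Bigl(\sum_{e\in E}\beta_e\,
\ind\bigl(\sigma(e^-)=\sigma(e^+)\bigr)\Bigr).
\]
The \emph{random-cluster model} is the measure on subsets
$A\subset E$ given by
\[
\mu(A)\;\propto\;q^{C(A)}\prod_{e\in A}\frac{p_e}{1-p_e},
\]
where $C(A)$ counts the connected components of $(V,A)$. We call these
components the \emph{clusters} of $A$, and we call the edges in $A$
\emph{open}. See \cite{G} for background.

A random subset of $E$ is a \emph{Bernoulli set} if it contains the
edges independently, with probabilities $u_e\in[0,1]$ that may depend
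on the edge. It is important that the values $0$ and $1$ are allowed.

\subsection{The Swendsen-Wang algorithm}

Draw $A$ from $\mu$, and then draw $\sigma$ uniformly from the
colorings that are constant on the clusters of $A$. This is the
coupling of Edwards and Sokal \cite{ES}. The coloring has law $\pi$.
Given $\sigma$, the set $A$ is a Bernoulli set with $u_e=p_e$ on the
monochromatic edges and $u_e=0$ on the others.

The \emph{Swendsen-Wang dynamics} alternates between the two
conditional distributions. We write $P$ for the resulting chain on
colorings and $\wP$ for the chain on edge sets. If the graph and the
parameters matter, we write $P^G_{\beta,q}$.

\subsection{The loop-cluster algorithm}

A \emph{flow} is a vector $\eta\in\Z_q^E$ such that at each vertex the
sums over the incoming and over the outgoing edges agree. Exactly
$q^{\abs{A}-N+C(A)}$ flows vanish outside a given set $A$. Draw $A$
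from $\mu$, and then draw $\eta$ uniformly from these flows. The joint
law is proportional to
\[
\ind(\eta_e=0\text{ for all }e\notin A)\;
\prod_{e\in A}\frac{p_e}{q(1-p_e)}.
\]
Hence, given $\eta$, the set $A$ is again a Bernoulli set. Now $u_e=1$
if $\eta_e\neq0$, and otherwise $u_e$ equals
\begin{equation}\label{eq:r}
r_e\;:=\;\frac{p_e}{p_e+q(1-p_e)}.
\end{equation}
This coupling is from \cite{ZMED}. For $q=2$ see also Grimmett and
Janson \cite{GrJ}. The \emph{loop-cluster dynamics} alternates between
its two conditional distributions. We denote the chain on edge sets by
$\wR$. Both $\wP$ and $\wR$ are reversible with respect to $\mu$.

From now on $\sigma$, $A$ and $\eta$ are defined on one probability
space, with $\sigma$ and $\eta$ conditionally independent given $A$.

\subsection{Dual graphs}\label{sec:dual}

Let $G$ be connected and embedded in the plane. The vertices of the
dual graph $G_D$ are the faces of $G$, and each edge $e$ is crossed by
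one dual edge $e_D$. Put $A_D=\{e_D:e\notin A\}$, and define the dual
parameters $p_e^*=1-e^{-\beta_e^*}$ by
\[
\frac{p_e^*}{1-p_e^*}\;=\;\frac{q(1-p_e)}{p_e},
\qquad\text{that is,}\qquad p_e^*=1-r_e.
\]
Given a coloring of the faces, let $\eta_e$ be the color on the left
of $e$ minus the color on its right. This is a flow, and every flow
arises from exactly $q$ colorings. The flow vanishes outside $A$ if and
only if the coloring is constant on the clusters of $A_D$. Moreover,
$\eta_e=0$ if and only if $e_D$ is monochromatic. So the map
$A\mapsto A_D$ turns the loop-cluster dynamics on $G$ into the
Swendsen-Wang dynamics on $G_D$ with parameters $p^*$.

\subsection{Spectral gap}

Let $X$ and $Z$ be random variables with finitely many values. Consider
the chain $T$ that draws $Z$ given $X$ and then a new $X$ given $Z$.
It is reversible, and its eigenvalues $1=\xi_0\ge\xi_1\ge\dots$ are
nonnegative. Its \emph{Dirichlet form} and its \emph{spectral gap} are
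\[
\EE_T(F)\;=\;\Ex\Var\bigl(F(X)\,\big|\,Z\bigr),
\qquad
\lambda(T)\;=\;1-\xi_1\;=\;\min_{\Var F\neq0}\frac{\EE_T(F)}{\Var F}.
\]
We set $\lambda(T)=1$ if there is only one state, and we call
$\lambda(T)^{-1}$ the \emph{relaxation time}. Exchanging $X$ and $Z$
does not change the nonzero eigenvalues. In particular
$\lambda(P)=\lambda(\wP)$. For functions $f$ of $\sigma$ and $F$ of $A$
we have
\[
\EE_P(f)=\Ex\Var(f\,|\,A),\qquad
\EE_{\wP}(F)=\Ex\Var(F\,|\,\sigma),\qquad
\EE_{\wR}(F)=\Ex\Var(F\,|\,\eta).
\]

\section{Main result}\label{sec:main}

Throughout the rest of the paper we use the constants
\[
\ell:=1+\log m,\qquad \kappa:=2\ell^2-\ell,\qquad
c_{\rm D}:=1+(q-1)\kappa.
\]
Since $\kappa\ge1$, we have $c_{\rm D}\le2q(1+\log m)^2$.

\begin{theorem}\label{theorem:main}
Let $G$ be any graph with $m\ge1$ edges, let $q\ge2$ and let
$p\in(0,1)^E$. Then every function $F$ on the subsets of $E$ satisfies
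\[
c_{\rm D}^{-1}\,\EE_{\wR}(F)\;\le\;\EE_{\wP}(F)\;\le\;
c_{\rm D}\,\EE_{\wR}(F).
\]
In particular,
\[
c_{\rm D}^{-1}\,\lambda(\wR)\;\le\;\lambda(P)\;\le\;
c_{\rm D}\,\lambda(\wR).
\]
\end{theorem}

By the min-max principle, the same comparison holds for all the numbers
$1-\xi_i$ of $\wP$ and $\wR$. Furthermore, if one of the two relaxation
times grows like $L^{z+o(1)}$ on boxes or tori of side length $L$ in
$\Z^d$, then so does the other. Thus the two algorithms have the same
dynamic critical exponent, for all $d$ and $q$, whenever it exists.

Together with Subsection~\ref{sec:dual} the theorem gives the statement
announced in the introduction.

\begin{corollary}\label{coro:planar}
Let $G$ be a connected planar graph with $m\ge1$ edges. Then for all
$q\ge2$ and $\beta>0$
\[
c_{\rm D}^{-1}\,\lambda(P^{G_D}_{\beta^*,q})\;\le\;
\lambda(P^{G}_{\beta,q})\;\le\;
c_{\rm D}\,\lambda(P^{G_D}_{\beta^*,q}).
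\]
\end{corollary}

Next we consider the square lattice $G_L$ with vertex set
$\{1,\dots,L\}^2$ and free boundary conditions. Its critical point is
$\beta_c(q)=\log(1+\sqrt q)$, see \cite{BDC}. For $\beta>\beta_c(q)$
the comparison with the single-bond dynamics \cite{U2,BS} bounds the
relaxation time by a quantity of order $N$. We obtain the following.

\begin{corollary}\label{coro:2d}
Let $q\ge2$ and $\beta>\beta_c(q)$. There is a constant
$c_\beta=c_\beta(\beta,q)$ such that for all $L\ge2$ and $N=L^2$
\[
\lambda(P^{G_L}_{\beta,q})^{-1}\;\le\;c_\beta\,\log^2N.
\]
\end{corollary}

\begin{proof}
The dual of $G_L$ is a square of side length $L-1$ in which all edges
of $\Z^2$ that leave the square end in one further vertex $v^*$.
Given an edge set, the law of the set of monochromatic edges does not
change if we fix the color of $v^*$. So the dual dynamics has the same
gap as the Swendsen-Wang dynamics on this square with constant boundary
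condition, at inverse temperature $\beta^*<\beta_c(q)$.

For squares in $\Z^2$, inverse temperatures below $\beta_c(q)$ and
arbitrary boundary conditions, it is shown in \cite{BCPSV} that one
Swendsen-Wang step contracts the relative entropy by a factor
$1-\delta$, where $\delta>0$ does not depend on the side length.
Applied to densities close to $1$, this gives a lower bound on the
spectral gap that is independent of $L$. Now use
Corollary~\ref{coro:planar} with $m\le2N$.
\end{proof}

\begin{remark}
The factor $q$ in Theorem~\ref{theorem:main} cannot be avoided, see
Subsection~\ref{sec:trees}. For $m=1$ the constant $c_{\rm D}=q$ is
optimal.
\end{remark}

\subsection{Proof of Theorem \ref{theorem:main}}

We want to show that a function of $A$ which is nearly determined by
$\sigma$ is also nearly determined by $\eta$. Given $\eta$, the set $A$
is a Bernoulli set, so we need a bound on variances under percolation.
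The Efron-Stein inequality charges the effect of merging two clusters
once for every edge between them. The Swendsen-Wang dynamics controls
this effect only once for each pair of clusters. The first two lemmas
below remove this multiplicity.

For distinct edges $e$ and $f$, let $\HH_{ef}$ be the event that $e$
and $f$ join the same two distinct clusters of $A\setminus\{e,f\}$.
This event does not depend on the states of $e$ and $f$.

\begin{lemma}\label{lemma:linear}
Let $A$ be a Bernoulli set with probabilities $u_e$, and put
$v_e=u_e(1-u_e)$. Then for all $a\in\R^E$
\[
\sum_{e\neq f}a_ea_f\,v_ev_f\,\Prob(\HH_{ef})
\;\le\;2\ell\,\sum_{e}a_e^2\,v_e.
\]
\end{lemma}

\begin{proof}
Put $X_e=a_e(\ind(e\in A)-u_e)$, $t_e=\Ex X_e^2=a_e^2v_e$ and
$t=\sum_et_e$. We may assume $t>0$. An edge \emph{touches} a cluster
$B$ if it has an endpoint in $B$. Let $X(B)$ and $t(B)$ be the sums of
$X_e$ and of $t_e$ over the edges that touch $B$. We will bound
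$\Ex\sum_BX(B)^2$ from both sides, where $B$ runs over the clusters of
$A$.

Let $n_{ef}$ be the number of clusters touched by both $e$ and $f$.
Then
\[
\sum_BX(B)^2\;=\;\sum_{e,f}X_eX_f\,n_{ef},
\]
and the terms with $e=f$ are nonnegative. Let $e\ne f$, and let
$n^0\in\{0,1,2\}$ be the value of $n_{ef}$ in the configuration
$A\setminus\{e,f\}$. If at least one of the two edges is open, then
$n_{ef}=\min\{n^0,1\}$. Since $\HH_{ef}=\{n^0=2\}$, we get
\[
n_{ef}\;=\;\min\{n^0,1\}+\ind(\HH_{ef})\,\ind(e,f\notin A).
\]
The variable $n^0$ is independent of the states of $e$ and $f$, and
$\Ex[X_e\ind(e\notin A)]=-a_ev_e$. Therefore
$\Ex[X_eX_fn_{ef}]=a_ea_fv_ev_f\,\Prob(\HH_{ef})$, and
\begin{equation}\label{eq:lower}
\sum_{e\neq f}a_ea_f\,v_ev_f\,\Prob(\HH_{ef})\;\le\;\Ex\sum_BX(B)^2.
\end{equation}

For the upper bound let $B_y$ be the cluster of the vertex $y$. Almost
surely $X(B)=0$ whenever $t(B)=0$. We distribute each remaining term
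$X(B)^2$ over the edges that touch $B$, in proportion to $t_e$. This
gives
\begin{equation}\label{eq:root}
\sum_BX(B)^2\;\le\;\sum_{e:\,t_e>0}t_e\sum_{y\in\{e^-,e^+\}}
\frac{X(B_y)^2}{t(B_y)}.
\end{equation}
Fix $e$ with $t_e>0$ and an endpoint $y$ of $e$. Explore $B_y$ as
follows. First reveal $e$. Then, as long as possible, reveal the first
unrevealed edge that touches the part of $B_y$ found so far. In the end
exactly the edges touching $B_y$ have been revealed. Let $M_j$ and
$T_j$ be the sums of $X_f$ and of $t_f$ over the first $j$ revealed
edges, and keep them constant after the exploration has stopped. The
first $j$ steps determine the next edge, and hence $T_{j+1}$. So, for
$j\ge1$,
\[
\Ex\biggl[\frac{M_{j+1}^2}{T_{j+1}}\,\bigg|\,
\text{first $j$ steps}\biggr]
\;=\;\frac{M_j^2+T_{j+1}-T_j}{T_{j+1}}
\;\le\;\frac{M_j^2}{T_j}+\log\frac{T_{j+1}}{T_j}.
\]
We have $\Ex[M_1^2/T_1]=1$, $T_1=t_e$ and $T_m\le t$. It follows that
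\[
\Ex\,\frac{X(B_y)^2}{t(B_y)}\;=\;\Ex\,\frac{M_m^2}{T_m}
\;\le\;1+\log\frac t{t_e}.
\]
The entropy of the probability vector $(t_e/t)_{e\in E}$ is at most
$\log m$. Hence \eqref{eq:root} yields $\Ex\sum_BX(B)^2\le2\ell t$,
and the lemma follows from \eqref{eq:lower}.
\end{proof}

The variances $v_e$ do not change if we pass to the complement of $A$.
This allows us to prove the two inequalities of the theorem at the same
time. We use a common notation for two cases.
\begin{itemize}
\item[(C)] \emph{Colors.} Let $S=A$ and $z=\sigma$, and put
$x_e=\sigma(e^+)-\sigma(e^-)$. An edge is \emph{free} if it joins two
different clusters of $A$.
\item[(F)] \emph{Flows.} Let $S=E\setminus A$ and $z=\eta$, and put
$x_e=\eta_e$. An edge is \emph{free} if it lies on a cycle of $(V,A)$,
where loops and pairs of parallel edges count as cycles.
\end{itemize}
In both cases, given $S$, the variable $z$ is uniformly distributed on
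the colorings (resp.\ flows) with $x_e=0$ for all $e\in S$. Free edges
do not belong to $S$. We call two distinct edges $e$ and $f$
\emph{equivalent} if $e,f\notin S$ and $\HH_{ef}$ occurs. Conditionally
on $S$, the following holds.
\begin{itemize}
\item[(i)] If $e$ is not free, then $x_e=0$. If $e$ is free, then
$x_e$ is uniform on $\Z_q$.
\item[(ii)] If $e$ and $f$ are equivalent, then both are free, and
either $x_e=x_f$ always or $x_e=-x_f$ always.
\item[(iii)] If $e\neq f$ are free and not equivalent, then $x_e$ and
$x_f$ are independent.
\end{itemize}
In case (C) this is clear, because the clusters receive independent
uniform colors. In case (F), a flow on $A$ vanishes on the bridges of
$A$, and its law is invariant under adding a constant flow around a
cycle of $A$. This gives (i). Two equivalent edges lie on a common
cycle and form a cut of $(V,A)$, which gives (ii). For (iii) suppose
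that every cycle through $e$ contains $f$. Then the endpoints of $e$
are connected in $A\setminus\{e\}$ but not in $A\setminus\{e,f\}$, so
$\HH_{ef}$ occurs. Thus, in the situation of (iii), each of the two
edges lies on a cycle that avoids the other, and $(x_e,x_f)$ is uniform
on $\Z_q^2$.

By (i)--(iii) the free edges split into \emph{classes} of mutually
equivalent edges. In case (C) the classes correspond to the pairs of
adjacent clusters.

We call a function $Y$ of $S$ \emph{flat} if, for every $S$, the
difference $Y(S\cup\{e\})-Y(S)$ vanishes for all non-free edges $e$ and
is constant on each class. We write $\delta_K$ for its value on the
class $K$ and set
\[
Q_Y(S)\;:=\;\sum_{K}\delta_K^2,
\]
where the sum runs over the classes of $S$. The next lemma is the
announced Poincar\'e inequality.

\begin{lemma}\label{lemma:poincare}
In each of the cases {\rm(C)} and {\rm(F)}, let $Y$ be flat and let $S$
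be a Bernoulli set. Then
\[
\Var Y(S)\;\le\;\kappa\;\Ex\,Q_Y(S).
\]
\end{lemma}

\begin{proof}
Both sides are continuous in the probabilities $u_e$ of $S$, so we may
assume $0<u_e<1$. We build $S$ by a process $(S_s)$ in which $s$ runs
from $1$ down to $0$. Start with $S_1=\emptyset$, and add each absent
edge $e$ independently at rate $u_e/(1-su_e)$. An edge that is absent
at time $s$ stays absent until the end with probability $1-su_e$.
Hence we may take $S=S_0$. Given $S_s=T$, the set $S$ is a Bernoulli
set that contains $T$, and it contains each $e\notin T$ with
probability $w_e:=su_e$.

The process $\Ex[Y(S)\,|\,S_s]$ is a martingale. If $S_s=T$ and the
edge $e\notin T$ is added, then it jumps by
\[
\gamma_e\;:=\;\Ex\bigl[\,Y(S\cup\{e\})-Y(S)\;\big|\;S_s=T\,\bigr].
\]
The variance of its final value is the expected sum of the squared
jumps. So
\begin{equation}\label{eq:var}
\Var Y(S)\;=\;\int_0^1\Ex\,\Gamma_s(S_s)\,\frac{ds}s,
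\qquad\text{where}\quad
\Gamma_s(T):=\sum_{e\notin T}\frac{w_e}{1-w_e}\,\gamma_e^2.
\end{equation}

Fix $s>0$ and $T$, and let $\Ex_T$ and $\Prob_T$ refer to the
conditional law given $S_s=T$. Abbreviate $\Gamma=\Gamma_s(T)$ and
$Q=\Ex_T\,Q_Y(S)$. For $e\notin T$ put $b_e=\gamma_ew_e/(1-w_e)$. No
class contains an edge of $T$, so $b(K):=\sum_{e\in K}b_e$ is well
defined. Since $Y$ is flat, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Gamma\;=\;\sum_{e\notin T}b_e\gamma_e
\;=\;\Ex_T\sum_K\delta_K\,b(K)
\;\le\;Q^{1/2}\,\Bigl(\Ex_T\sum_Kb(K)^2\Bigr)^{1/2}.
\end{equation}
An edge $e\notin T$ is free with probability at most $1-w_e$. Two
distinct edges $e,f\notin T$ are equivalent with probability
$(1-w_e)(1-w_f)\,\Prob_T(\HH_{ef})$. Therefore
\[
\Ex_T\sum_Kb(K)^2\;\le\;\sum_{e\notin T}b_e^2(1-w_e)
+\sum_{\substack{e,f\notin T\\ e\neq f}}
b_eb_f\,(1-w_e)(1-w_f)\,\Prob_T(\HH_{ef}).
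\]
The first sum is at most $\Gamma$. For the second one, note that in
both cases $A$ is a Bernoulli set under $\Prob_T$, with
$v_e=w_e(1-w_e)$ for $e\notin T$. Apply Lemma~\ref{lemma:linear} with
$a_e=b_e/w_e$ for $e\notin T$ and $a_e=0$ for $e\in T$. Then
$a_ev_e=b_e(1-w_e)$ for $e\notin T$, and $\sum_ea_e^2v_e=\Gamma$. So
the second sum is at most $2\ell\,\Gamma$, and \eqref{eq:CS} implies
\[
\Gamma\;\le\;(1+2\ell)\,Q.
\]

For small $s$ we use a simpler bound. By the Cauchy-Schwarz inequality
$\gamma_e^2\le\Prob_T(e\text{ is free})\,Q\le(1-w_e)\,Q$, and hence
$\Gamma\le s\,m\,Q$.

Insert the two bounds in \eqref{eq:var}. For every $s$, the average of
$Q$ over $T=S_s$ equals $\Ex\,Q_Y(S)$. We obtain
\[
\Var Y(S)\;\le\;\Ex\,Q_Y(S)\,
\biggl(\int_0^{1/m}m\,ds+\int_{1/m}^1\frac{1+2\ell}s\,ds\biggr).
\]
The last factor equals $1+(1+2\ell)(\ell-1)=\kappa$.
\end{proof}

It remains to relate $Q_Y$ to the two algorithms. For this we return
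to the coupling of $\sigma$, $A$ and $\eta$.

\begin{lemma}\label{lemma:bessel}
In each of the cases {\rm(C)} and {\rm(F)}, let $g$ be a function of
$z$ and put $Y(S)=\Ex[g\,|\,S]$. Then $Y$ is flat, and for every $S$
\[
Q_Y(S)\;\le\;(q-1)\,\Var(g\,|\,S).
\]
\end{lemma}

\begin{proof}
The law of $z$ given $S\cup\{e\}$ is obtained from its law given $S$ by
conditioning on $x_e=0$. By (i) this changes nothing if $e$ is not
free. If $e$ belongs to the class $K$, then (i) shows
\[
Y(S\cup\{e\})-Y(S)\;=\;\Ex[\,g\,\varphi_K\,|\,S\,],
\qquad\text{where}\quad\varphi_K:=q\,\ind(x_e=0)-1.
\]
By (ii), $\varphi_K$ does not depend on the choice of $e\in K$. So $Y$
is flat. Given $S$, the functions $\varphi_K$ have mean $0$ and
variance $q-1$, and by (iii) they are orthogonal. The claim is now
Bessel's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Consider one of the two cases, and let $z'$ be the other variable,
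i.e.\ $z'=\eta$ in case (C) and $z'=\sigma$ in case (F). Let $g$ be a
function of $z$ and $Y=\Ex[g\,|\,A]$. Given $z'$, both $A$ and its
complement are Bernoulli sets. We apply Lemma~\ref{lemma:poincare}
conditionally on $z'$, average over $z'$ and use
Lemma~\ref{lemma:bessel}. This gives
\begin{equation}\label{eq:key}
\Ex\Var(Y\,|\,z')\;\le\;\kappa\,\Ex\,Q_Y(S)
\;\le\;(q-1)\,\kappa\;\Ex\Var(g\,|\,A).
\end{equation}

Now let $F$ be a function of $A$, and choose $g=\Ex[F\,|\,z]$. Put
$\alpha_1^2=\Ex(F-Y)^2$ and $\alpha_2^2=\Ex\Var(g\,|\,A)$, with
$\alpha_1,\alpha_2\ge0$. Since $g-Y$ is orthogonal to all functions of
$A$, we have
\[
\Ex\Var(F\,|\,z)\;=\;\Ex(F-g)^2\;=\;\alpha_1^2+\alpha_2^2.
\]
The map $F\mapsto(\Ex\Var(F\,|\,z'))^{1/2}$ is a seminorm that is
bounded by the $L_2$-norm. We write $F=(F-Y)+Y$ and get from
\eqref{eq:key} that
\[
\Ex\Var(F\,|\,z')
\;\le\;\Bigl(\alpha_1+\sqrt{(q-1)\kappa}\;\alpha_2\Bigr)^2
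\;\le\;c_{\rm D}\,(\alpha_1^2+\alpha_2^2)
\;=\;c_{\rm D}\,\Ex\Var(F\,|\,z).
\]
In case (C) this says $\EE_{\wR}(F)\le c_{\rm D}\,\EE_{\wP}(F)$. In
case (F) it says $\EE_{\wP}(F)\le c_{\rm D}\,\EE_{\wR}(F)$. Both chains
have the stationary distribution $\mu$, so the statement about the
spectral gaps follows.
\end{proof}

\section{Related dynamics}\label{sec:related}

The lemmas of the last section allow us to compare the Swendsen-Wang
dynamics with two further chains. After that we give two examples.

\subsection{The modified algorithm}

Let $M$ be the chain on colorings that draws $\eta$ given $\sigma$ and
then a new coloring given $\eta$. Equivalently, it inserts one
loop-cluster step between the two halves of a Swendsen-Wang step. On a
planar graph this is the modified Swendsen-Wang dynamics that was
introduced in \cite{U1} in order to treat low temperatures. It is shown
there that $M$ is at least as fast as the original dynamics. We see now
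that it is never much faster.

\begin{proposition}\label{prop:mod}
On every graph with $m\ge1$ edges,
\[
\lambda(P)\;\le\;\lambda(M)\;\le\;c_{\rm D}\,\lambda(P).
\]
\end{proposition}

\begin{proof}
Let $g$ be a function of $\sigma$ and $Y=\Ex[g\,|\,A]$. Since $\sigma$
and $\eta$ are conditionally independent given $A$,
\[
\EE_M(g)\;=\;\Ex\Var(g\,|\,\eta)\;=\;\EE_P(g)+\Ex\Var(Y\,|\,\eta).
\]
By \eqref{eq:key} the last term lies between $0$ and
$(q-1)\kappa\,\EE_P(g)$.
\end{proof}

\subsection{Merging two clusters}

Suppose that $G$ has an edge that is not a loop. Let $\Pi$ be the
partition of $V$ into the clusters of $A\sim\mu$, and let $\Pi^{BB'}$
be obtained from $\Pi$ by merging the blocks $B$ and $B'$. Define
\[
\lambda_{\rm MS}\;:=\;\min_{Y}\;\frac1{\Var Y(\Pi)}\;
\Ex\sum_{\{B,B'\}}\bigl(Y(\Pi^{BB'})-Y(\Pi)\bigr)^2.
\]
Here $Y$ runs over the functions of the partition with positive
variance, and the sum runs over the pairs of blocks that are joined by
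an edge of $G$. This is the spectral gap of the reversible
continuous-time \emph{merge-split chain}, in which each pair of
adjacent clusters merges at rate one.

\begin{proposition}\label{prop:ms}
For all such graphs, all $q\ge2$ and all $p\in(0,1)^E$,
\[
\frac{\lambda_{\rm MS}}{q-1+\lambda_{\rm MS}}\;\le\;\lambda(P)
\;\le\;\kappa\,\lambda_{\rm MS}.
\]
\end{proposition}

\begin{proof}
We work in case (C). Every function $Y$ of $\Pi$ is flat, and the sum
in the definition of $\lambda_{\rm MS}$ is $Q_Y(A)$.
Lemma~\ref{lemma:poincare}, applied conditionally on $\sigma$, gives
$\EE_{\wP}(Y)\le\kappa\,\Ex\,Q_Y(A)$. This proves the upper bound.

For the lower bound we may assume $\lambda:=\lambda(P)<1$. Let $g$ be
an eigenfunction of $P$ for the eigenvalue $1-\lambda$ with
$\Var g=1$. Then $Y=\Ex[g\,|\,A]$ is a function of $\Pi$, and we have
$\Var Y=1-\lambda$ and $\Ex\Var(g\,|\,A)=\lambda$. By
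Lemma~\ref{lemma:bessel},
$\lambda_{\rm MS}\le(q-1)\lambda/(1-\lambda)$, which is the claim.
\end{proof}

\subsection{Examples}

\subsubsection{Trees}\label{sec:trees}

Let $G$ be a tree and $p_e=p$ for all $e$. The only flow is $\eta=0$,
so $\lambda(\wR)=1$. Under the Swendsen-Wang dynamics the indicators
$\ind(x_e=0)$ evolve as independent two-state chains. Each of them
moves to the state $1$ with probability $p+(1-p)/q$ from the state $1$,
and with probability $1/q$ from the state $0$. Hence
\[
\lambda(P)\;=\;1-p\,\Bigl(1-\frac1q\Bigr),
\]
and the ratio of the two gaps tends to $q$ as $p\to1$.

\subsubsection{Subdivided graphs}

Let $G'$ be obtained from $G$ by replacing each edge $e$ by a path of
$k$ edges. Choose the parameters of these edges such that the
quantities from \eqref{eq:r} equal $r_e^{1/k}$. The flows on $G'$ are
in bijection with those on $G$, and a path on which the flow vanishes
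is completely open with probability $r_e$. So the two loop-cluster
chains on flows coincide. We apply Theorem~\ref{theorem:main} to both
graphs and obtain the following.

\begin{corollary}
The Swendsen-Wang spectral gaps on $G$ and on $G'$ differ by a factor
of at most
\[
4q^2\,(1+\log m)^2\,\bigl(1+\log(km)\bigr)^2.
\]
\end{corollary}

\end{document}
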